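\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ob}{{\overline\Omega}}
\newcommand{\dO}{{\partial\Omega}}

\begin{document}

\title{On the Exact Large Time Behavior of Subquadratic Viscous Hamilton-Jacobi Equations with Dirichlet Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract} We determine, up to an error $o(1)$, the large time behavior of the solution of the Dirichlet problem for $u_t-\Delta u+|Du|^m=f$ when the ergodic constant $c$ is nonnegative. Barles, Porretta and Tabet Tchamba proved that $u+ct$ converges if $3/2<m\le2$ and $c>0$, and that in the other cases it diverges for certain data in star-shaped domains. We show that, for every $1<m\le 2$, every $C^2$ domain and all continuous data, $u+h(t)$ converges to a solution of the ergodic problem, where $h$ depends neither on the initial nor on the boundary datum. We compute the leading term of $h(t)-ct$, which always diverges if $m\le 3/2$ or $c=0$. This one term restores convergence for all data if and only if $m>\sqrt2$ when $c>0$, and $m\ge(1+\sqrt5)/2$ when $c=0$. For a smooth domain and a smooth $f$, we obtain the complete expansion of $h$, for every $m$, provided that the critical points of the ergodic solution are nondegenerate.

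\medskip
\noindent{\bf Key-words:} Viscous Hamilton-Jacobi equations, large time behavior, Dirichlet problem, ergodic problem, large solutions, asymptotic expansions.

\medskip
\noindent{\bf AMS subject classifications:} 35K55, 35B40, 35C20, 49L25
\end{small}

\tableofcontents

\section{Introduction}

This article deals with the asymptotics, as $t\to+\infty$, of the problem
\begin{equation}\label{E}
\begin{cases}
u_t-\Delta u+|Du|^m=f(x)&\hbox{in }\Omega\times(0,+\infty),\\
u(x,0)=u_0(x)&\hbox{on }\Ob,\\
u(x,t)=g(x)&\hbox{on }\dO\times(0,+\infty).
\end{cases}
\end{equation}
Here $1<m\le2$, $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$, $f,u_0\in C(\Ob)$ and $g=u_0$ on $\dO$. We refer to \cite{BDL} for the existence and uniqueness of a continuous viscosity solution. Its behavior is governed by the ergodic problem
\begin{equation}\label{erg}
-\Delta\vfi+|D\vfi|^m=f+c\quad\hbox{in }\Omega,\qquad \vfi(x)\to+\infty\quad\hbox{as }x\to\dO,
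\end{equation}
which, by a theorem of Lasry and Lions \cite{LL}, is solvable for exactly one constant $c$.

The link between the boundedness of $u$ and the existence of steady states was studied by Souplet and Zhang \cite{SZ}, and the case $m>2$ was treated by Tabet Tchamba \cite{TTT}. For $m\le2$, the most precise results known to us are those of Barles, Porretta and Tabet Tchamba \cite{BPT}. If $c<0$, they show that $u$ converges to the steady state. If $c\ge0$ and $f$ is Lipschitz continuous, they prove that $u+ct$ converges to a solution of \eqref{erg} when $c>0$ and $m>3/2$. In the remaining cases they bound $u+ct$ from below by a negative multiple of $t^{\frac{3-2m}{2-m}}$, $t^{2-m}$ or $\log t$. They obtain an upper bound of the same order when $\Omega$ is star-shaped and $f$ satisfies a condition which forces $f+c<0$. This leaves open whether $u+ct$ always diverges in these cases, what its exact size is, and whether $u$ has a limiting profile.

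We answer these three questions. For $c\ge0$ and $1<m<2$ the results are as follows, all limits being locally uniform in $\Omega$.
\begin{itemize}
\item[(i)] There is a function $h(t)$, independent of $u_0$ and $g$, such that $u(x,t)+h(t)$ converges to a solution of \eqref{erg}. It solves an autonomous equation $h'=\Lambda(h)$, where $\Lambda$ is defined by the stationary problem (Theorem \ref{main}).
\item[(ii)] There is $\kappa=\kappa(\Omega,f,m)>0$ such that, with $C^*=(m-1)^{\frac{m-2}{m-1}}/(2-m)$ and
\begin{equation}\label{defE}
E(t)=\begin{cases}
\displaystyle\kappa\,\frac{2-m}{3-2m}\Big(\frac{C^*}{c}\Big)^{\frac{m-1}{2-m}}t^{\frac{3-2m}{2-m}}&\hbox{if }c>0,\ m\ne\frac32,\\[3mm]
\displaystyle\frac{4\kappa}{c}\log t&\hbox{if }c>0,\ m=\frac32,\\[3mm]
\displaystyle\frac1{2-m}\Big(\frac{\kappa t}{m-1}\Big)^{2-m}&\hbox{if }c=0,
\end{cases}
\end{equation}
we have $u+ct\sim-E(t)\to-\infty$ whenever $m\le3/2$ or $c=0$. In the convergent case of \cite{BPT}, the difference between $u+ct$ and its limit is equivalent to $-E(t)$ (Theorem \ref{rate}).
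\item[(iii)] The function $u+ct+E(t)$ converges for all data if and only if $m>\sqrt2$ when $c>0$, and if and only if $m\ge\frac{1+\sqrt5}2$ when $c=0$ (Theorem \ref{thresholds}).
\item[(iv)] If $\Omega$ and $f$ are smooth and the critical points of $\vfi$ are nondegenerate, then $h$ can be replaced by a finite sum of explicit powers of $t$ and a multiple of $\log t$ (Theorem \ref{complete}). Outside the ranges given in (iii), this expansion is false without the nondegeneracy assumption.
\end{itemize}
The case $m=2$ reduces to a linear equation, and we include it for completeness.

The idea is that $u$ slides slowly along the family of stationary solutions with source $f+\la$, as $\la\downarrow c$. Quasi-stationary descriptions of this kind are familiar in grow-up problems, see \cite{DGLV,SV}. Our barriers use two devices of \cite{LL,BPT}: shifting the boundary profile, and multiplying it by a factor close to $1$. Convergence comes from a contraction argument modeled on the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. The boundary behavior of $\vfi$ was described in \cite{LL,PV,LP1,LP2}. We need versions of those estimates which are uniform in $\la$, and we prove them here. The linearization of \eqref{erg} was studied by Porretta and Ricciardi \cite{PR}. The proof of (iv) shows that $c$ depends smoothly on the domain; for $m>2$, the differentiability of $c$ under dilations is studied in \cite{BKT}.

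Section \ref{stat} concerns the stationary problems and defines $\Lambda$ and $\kappa$. Results (i) and (ii) are proved in Section \ref{par}, and (iii) and (iv) in Section \ref{expl}. The longer elliptic proofs are collected in the Appendix.

\medskip
Except in Subsection \ref{quad}, we assume that $1<m<2$. We write $H(\xi)=|\xi|^m$, $\F[v]=-\Delta v+H(Dv)$ and
$$
\al=\frac{2-m}{m-1},\qquad\beta=\al+1=\frac1{m-1},\qquad\Phi(s)=C^*s^{-\al},
$$
so that $m\beta=\beta+1$, $\Phi'(s)=-\beta^\beta s^{-\beta}$ and $\Phi''=|\Phi'|^m$. The function $d\in C^2(\Ob)$ is positive in $\Omega$ and equals the distance to $\dO$ near $\dO$. We fix $x_0\in\Omega$ and normalize $\vfi$ by $\vfi(x_0)=0$.

We use freely the classical theory of equations with at most quadratic growth in the gradient \cite{GT,LU,LSU}. Solutions are locally in $W^{2,q}$ (or $W^{2,1}_q$) for all $q<\infty$, and bounded solutions satisfy local gradient bounds, up to the boundary for $C^2$ boundary data. We have $\F[v]-\F[w]=L(v-w)$ with
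$$
L=-\Delta+b\cdot D,\qquad b=\int_0^1DH\big(Dw+r(Dv-Dw)\big)\,dr,
$$
and we call $L$ the \emph{linearization between $v$ and $w$}. It yields the comparison principle. In particular, solutions are nonexpansive functions of their initial and boundary data in the sup norm.

\section{Preliminary Results on the Stationary Problems}\label{stat}

In this section we study the solutions $U_\la=U_\la^g$ of
\begin{equation}\label{S}
\F[U_\la]=f+\la\quad\hbox{in }\Omega,\qquad U_\la=g\quad\hbox{on }\dO
\end{equation}
as $\la\downarrow c$. We rely on the following known result.

\begin{theor}[{\cite[Theorem VI.1]{LL}, \cite[Proposition 2.2]{BPT}}]\label{known}
There is a unique $c$ for which \eqref{erg} has a solution, and this solution is unique up to an additive constant. For $g\in C(\dO)$, problem \eqref{S} has a solution in $C(\Ob)$ if and only if $\la>c$.
\end{theor}

We parametrize these solutions by their depth $h=-U_\la(x_0)$. Given $h>0$, we always denote by $\e$ and $s$ the quantities
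$$
\e=\Phi^{-1}(h)=(C^*/h)^{1/\al},\qquad s=d(x)+\e .
$$

\begin{lemma}\label{family}
Let $g\in C^2(\Ob)$. For $h$ large, there is a unique $\la=\Lambda_g(h)>c$ such that $U_\la(x_0)=-h$, and $\Lambda_g(h)\downarrow c$ as $h\to\infty$. Both $\Lambda_g(h)$ and
$$V_h=V_h^g:=U_{\Lambda_g(h)}+h\in W^{2,q}(\Omega)$$
are $C^1$ functions of $h$. For every $0<\theta<\min(1,\al)$,
\begin{equation}\label{layer}
|V_h-\Phi(s)|+s\,|DV_h-\Phi'(s)Dd|\le Cs^{\theta-\al}\quad\hbox{in }\Omega,
\end{equation}
with $C$ independent of $h$. Finally $V_h\to\vfi$ in $C^1_{loc}(\Omega)$, and $\vfi$ satisfies \eqref{layer} with $s=d$.
\end{lemma}

The proof is given in the Appendix. For $\e\ge0$, we say that $L=-\Delta+b\cdot D$ is \emph{admissible} if
$$
\big|b+(\beta+1)s^{-1}Dd\big|\le Cs^{\theta-1}
$$
for some $C$ and some $\theta\in(0,1)$. For a family of operators, $C$ and $\theta$ are required to be uniform. By homogeneity, the linearization between two functions with gradients $\Phi'(s)(Dd+O(s^\theta))$ is admissible. So are
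$$L_h=-\Delta+DH(DV_h)\cdot D\qquad\hbox{and}\qquad L_\infty=-\Delta+DH(D\vfi)\cdot D,$$
the latter with $\e=0$. Every admissible operator satisfies, for $\ga\in\R$,
\begin{equation}\label{power}
Ls^{-\ga}=\big[\ga(\beta-\ga)+O(s^\theta)\big]s^{-\ga-2}.
\end{equation}
Part (i) of the next lemma is a Liouville property of the type found in \cite{BCR,PR}.

\begin{lemma}\label{linear}
Let $0<\ga<\beta$.
\begin{itemize}
\item[(i)] If $L$ is admissible with $\e=0$, $Lz\le0$ in $\Omega$ and $z\le Cd^{-\ga}$, then $z$ is constant.
\item[(ii)] If $F=O(d^{-\ga-2})$ is measurable, there is a unique number $\langle F\rangle$ such that $L_\infty z=F-\langle F\rangle$ has a solution $z=O(d^{-\ga})$. This solution is unique up to a constant. If $F\ge0$ is not zero a.e., then $\langle F\rangle>0$.
\item[(iii)] Let $\e_n,r_n\ge0$ tend to $0$ with $\e_n+r_n>0$, and let $s=d+\e_n$. Let $L^n$ be admissible in $D_n=\{d>r_n\}$, and let $z_n\in C(\overline{D_n})$ and $\mu_n\in\R$ satisfy
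$$
L^nz_n=F_n-\mu_n,\quad|F_n|\le Cs^{-\ga-2}\ \hbox{ in }D_n,\qquad|z_n|\le Cs^{-\ga}\ \hbox{ on }\partial D_n\cup\{x_0\}.
$$
Then $\mu_n$ and $s^\ga z_n$ are uniformly bounded for $n$ large. If moreover $F_n\to F$ and the drift of $L^n$ tends to that of $L_\infty$ a.e., then $\mu_n\to\langle F\rangle$, and $z_n-z_n(x_0)$ converges locally uniformly to a solution given by (ii).
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linear}]
(i) Take $\ga<\ga'<\beta$. By \eqref{power}, $Ld^{-\ga'}\ge0$ in a strip $\{d<\de\}$. We apply the maximum principle to $z-\eta d^{-\ga'}$ and let $\eta\downarrow0$, which gives $z\le\max_{\{d=\de\}}z$ in the strip. So $z$ has an interior maximum, and it is constant.

We next prove the bound in (iii). Fix $\de<d(x_0)$ such that $L^ns^{-\ga}\ge C^{-1}s^{-\ga-2}$ in $D_n\cap\{d<\de\}$ for $n$ large, and set $B_n=|\mu_n|+\max_{\{d\ge\de\}}|z_n|$. By comparison, $|z_n|\le C(1+B_n)s^{-\ga}$ in $D_n$. Suppose that $B_n\to\infty$ along a subsequence. By interior estimates we may assume that $z_n/B_n\to z$ in $C^1_{loc}$, that $\mu_n/B_n\to\mu$, and that the drifts converge weakly-$*$ on compact sets. Then $Lz=-\mu$ for an admissible $L$, with $z=O(d^{-\ga})$ and $z(x_0)=0$. Applying (i) to $z$ or $-z$, we get $z=0$ and $\mu=0$. This contradicts the definition of $B_n$.

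(ii) We solve $L_\infty z_n=F-\mu_n$ in $\{d>1/n\}$ with zero boundary values, choosing $\mu_n$ so that $z_n(x_0)=0$. The bound just proved allows us to pass to the limit. The other assertions of (ii) follow from (i). The convergence in (iii) follows from compactness and uniqueness.
\end{proof}

By (i), $\langle F\rangle$ and $z$ do not depend on the choice of $\ga$. We can now define the constants which enter our results. Let $\mathcal A$ be the space of functions $a\in C(\Ob)\cap W^{2,q}_{loc}(\Omega)$ such that $d|Da|+d^2|\Delta a|=O(d^\eta)$ for some $\eta>0$. For such a function, \eqref{power} shows that $L_\infty(a\Phi'(d))=O(d^{-\ga-2})$ for some $\ga<\beta$.

\begin{lemma}\label{constants}
There are $\kappa>0$ and a probability measure $\omega$ on $\dO$ such that
\begin{equation}\label{omega}
\big\langle L_\infty(a\Phi'(d))\big\rangle=\kappa\int_\dO a\,d\omega\quad\hbox{for all }a\in\mathcal A.
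\end{equation}
The number $\kappa$ is the only one for which the problem
\begin{equation}\label{psi}
L_\infty\psi=\kappa,\qquad\psi(x_0)=0,\qquad\psi-\Phi'(d)=O(d^{-\ga})\ \hbox{ for some }\ga<\beta
\end{equation}
has a solution, and $\psi$ is unique. The number
$$\sigma:=\big\langle\mathbf 1_{\{D\vfi=0\}}|D\psi|^m\big\rangle\ge0$$
is positive if and only if $\{D\vfi=0\}$ has positive Lebesgue measure.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{constants}]
Call $\ell(a)$ the left-hand side of \eqref{omega}. By Lemma \ref{linear} (ii), it is the only constant for which $L_\infty\psi_a=\ell(a)$ has a solution $\psi_a=a\Phi'(d)+O(d^{-\ga})$ with $\ga<\beta$. If $a>0$ on $\dO$, then $\psi_a\to-\infty$ at $\dO$, and Lemma \ref{linear} (i) forces $\ell(a)>0$. Hence $\kappa:=\ell(1)>0$ and $|\ell(a)|\le\kappa\max_\dO|a|$, and the Riesz theorem gives $\omega$. Finally, $L_\infty\psi=0$ a.e. on $\{D\psi=0\}$, so this set is negligible. The claim on $\sigma$ follows.
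\end{proof}

\begin{prop}\label{first}
Let $g\in C^2(\Ob)$. For $h$ large,
\begin{equation}\label{dh}
|\partial_hV_h|\le C(\e/s)^\beta\quad\hbox{in }\Omega,\qquad|\Lambda_g'(h)|\le C\e^\beta.
\end{equation}
As $h\to\infty$, we have
\begin{gather}
\Phi'(\e)\Lambda_g'(h)\to\kappa,\qquad\Phi'(\e)\big(\Lambda_g(h)-\Lambda_0(h)\big)\to\kappa\int_\dO g\,d\omega,\label{dL}\\
\Lambda_g(h)=c+\kappa\e+o(\e),\qquad V_h=\vfi+\e\psi+o(\e)\ \hbox{ locally uniformly.}\label{order1}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{first}]
We have $L_h\partial_hV_h=\Lambda_g'(h)$, with $\partial_hV_h=1$ on $\dO$ and $\partial_hV_h(x_0)=0$. Thus $z=\Phi'(s)-\Phi'(\e)\partial_hV_h$ vanishes on $\dO$, is bounded at $x_0$, and solves
$$L_hz=L_h\Phi'(s)-\Phi'(\e)\Lambda_g'(h),\qquad L_h\Phi'(s)=O(s^{\theta-\beta-2}).$$
Lemma \ref{linear} (iii), with $\ga=\beta-\theta$, gives \eqref{dh}, the first limit in \eqref{dL}, and $\Phi'(\e)\partial_hV_h\to\psi$. Since $\Phi'(\e)\partial_h=\partial_\e$, we obtain \eqref{order1} by integration. For the second limit we argue in the same way with $z=g\Phi'(s)-\Phi'(\e)(V_h^g-V_h^0)$ and the linearization between $V_h^g$ and $V_h^0$, and we use \eqref{omega}.
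\end{proof}

The next three statements are used only in Section \ref{expl}, and we postpone their proofs to the Appendix. For smoother data, Lipschitz versions of the first one are in \cite{LP2}.

\begin{lemma}\label{holder}
Let $L$ be admissible with $\e=0$. If $z=O(d^{-\al})$ and $Lz=O(d^{\eta-2})$ near $\dO$, with $0<\eta<1$, then $d|Dz|+d^2|\Delta z|=O(d^{\eta'})$ near $\dO$ for some $\eta'>0$. In particular, $z$ is H\"older continuous up to $\dO$.
\end{lemma}

We set $v_0=\vfi-\Phi(d)$. Since $\F[\Phi(d)]=O(d^{-\beta})$, the lemma shows that $v_0\in\mathcal A$ when $\al<1$. Observe also that $m\ge\beta$ if and only if $m\ge m_*:=\frac{1+\sqrt5}2$, and that $\al<1$ in this case.

\begin{prop}\label{second}
Let $p=\min(m,\beta)$. Then $\Lambda_0(h)=c+\kappa\e+\hat\kappa\,\e^p+o(\e^p)$, where
$$\hat\kappa=\mathbf 1_{\{m\le m_*\}}\,\sigma+\mathbf 1_{\{m\ge m_*\}}\,\kappa\beta^{-\beta}\int_\dO v_0\,d\omega .$$
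\end{prop}

\begin{prop}\label{all}
Assume that $\dO$ is of class $C^\infty$, that $f\in C^\infty(\Ob)$, and that $D^2\vfi$ is invertible wherever $D\vfi=0$. Then there are constants $\kappa_k,\kappa',\kappa''$, with $\kappa'=0$ unless $\al$ is an integer, such that
$$\Lambda_0(h)=c+\sum_{1\le k<\beta}\kappa_k\e^k+\kappa'\e^\beta\log\e+\kappa''\e^\beta+o(\e^\beta).$$
\end{prop}

We close the section with two examples.

\begin{example}\rm
Let $\Omega=B(0,R)$ and let $f$ be constant. Then $\vfi$ is radial, and $f+c<0$ by the strong maximum principle. The equation gives $\vfi''(r)>0$ wherever $\vfi'(r)=0$. Hence the origin is the only critical point, and Proposition \ref{all} applies. Differentiating $\F[r^\al\vfi(rx)]=r^{\beta+1}(f+c)$ at $r=1$, we find that $\psi=-(\al\vfi+x\cdot D\vfi)/R$ up to a constant, and
$$\kappa=\frac m{m-1}\,\frac{|f+c|}R .$$
\end{example}

\begin{example}\label{flat}\rm
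For every $\Omega$, $m$ and $c$, there is $f\in C^\infty(\Ob)$ with ergodic constant $c$ and $\sigma>0$. Indeed, let $\vfi^0$ solve the ergodic problem with zero source. Take $M>\min\vfi^0$ so large that $D\vfi^0\ne0$ on $\{\vfi^0\ge M\}$; then $\vfi^0$ is smooth near this set. Choose a smooth nondecreasing $\chi$ such that $\chi'=0$ on $(-\infty,M]$, $\chi'=1$ on $[M+1,\infty)$, and $(\chi')^m$ is smooth. Then $f:=\F[\chi(\vfi^0)]-c$ is smooth, and constant near $\dO$. The function $\chi(\vfi^0)$ solves \eqref{erg} and is constant on a nonempty open set.
\end{example}

\section{Asymptotic Behavior of the Evolution Problem}\label{par}

From now on $c\ge0$, and $u$ is the solution of \eqref{E}.

\subsection{Convergence to the Ergodic Profile}

We fix a solution of
\begin{equation}\label{ode}
h'(t)=\Lambda_0(h(t))
\end{equation}
with $h(0)$ large, and we set $\e(t)=\Phi^{-1}(h(t))$. Since $\Lambda_0$ is positive, continuous and bounded, $h$ increases to $+\infty$ at most linearly. Our main result is the following.

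\begin{theor}\label{main}
Let $1<m<2$, $f,u_0\in C(\Ob)$ and $c\ge0$. The following hold as $t\to+\infty$, locally uniformly in $\Omega$.
\begin{itemize}
\item[(i)] If $c>0$, there is a constant $C_\infty$ such that
$$u(x,t)+h(t)=\vfi(x)+C_\infty+O(\e(t)).$$
\item[(ii)] If $c=0$, then
$$u(x,t)+h(t)\to\vfi(x)+\int_\dO g\,d\omega .$$
\item[(iii)] In both cases, $u(x,t)-u(x_0,t)=\vfi(x)+\e(t)\psi(x)+o(\e(t))$.
\end{itemize}
Moreover, up to the boundary,
\begin{equation}\label{global}
\inf_{\la>c}\|u(\cdot,t)-U_\la^g\|_{C(\Ob)}\to0 .
\end{equation}
\end{theor}

In the next two statements, $V_h$ and $\Lambda=\Lambda_{\bar g}$ are associated with a reference datum $\bar g\in C^2(\Ob)$, which may differ from $g$. By \eqref{layer}, we can fix $C_0$ such that $W_h:=V_h+C_0$ satisfies
$$W_h\ge1,\qquad C^{-1}s^{-\al}\le W_h\le Cs^{-\al}.$$
We write $\mathcal P[w]=w_t+\F[w]-f$.

\begin{lemma}\label{barrier}
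There are constants $K$ and $h_*$ with the following properties.
\begin{itemize}
\item[(i)] Let $k(t)\ge h_*$ and $\eta(t)\in(0,\frac12]$ be $C^1$ functions such that $|\eta'|\le2\eta$ and $|k'|\,\Phi^{-1}(k)^\beta\le\eta$. Then
$$\mathcal P[V_k+\eta W_k]\ge\Lambda(k)-K\eta,\qquad\mathcal P[V_k-\eta W_k]\le\Lambda(k)+K\eta .$$
\item[(ii)] Let $h'=\Lambda(h)$ and $h(t_0)\ge h_*$. Assume that $|u+h-V_h|\le a+\de W_h$ at time $t_0$, with $0\le\de\le\frac14$ and $a\ge\max_\dO|g-\bar g|$. Then
$$\limsup_{t\to\infty}\|u+h-V_h\|_{C(\Ob)}\le a+K\big(\de+\beta^\beta\e(t_0)\big).$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{barrier}]
(i) The equation for $V_k$ gives
\begin{align*}
\pm\big(\mathcal P[V_k\pm\eta W_k]-\Lambda(k)\big)={}&\eta'W_k\pm(1\pm\eta)k'\partial_kV_k+\eta(f+\Lambda(k))\\
&\pm\big[(1\pm\eta)^m-(1\pm\eta)\big]|DV_k|^m .
\end{align*}
By \eqref{dh}, the first three terms are at least $-C\eta s^{-\beta}$. The last one is at least $\frac{m-1}2\eta|DV_k|^m$, and $|DV_k|^m\ge C^{-1}s^{-\beta-1}-C$ by \eqref{layer}. The sum is therefore at least $-K\eta$.

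(ii) Let $\eta=\de e^{t_0-t}+\Lambda(h)\e^\beta$. The logarithmic derivative of the second term is $\Lambda'(h)-\beta\Lambda(h)/(\al h)$, which is small if $h_*$ is large. So (i) applies with $k=h$, and
$$V_h-h\pm\Big(\eta W_h+a+K\int_{t_0}^t\eta\Big)$$
are a supersolution and a subsolution of \eqref{E} which enclose $u$ for $t\ge t_0$. We conclude by observing that $\eta W_h\le C\eta h\to0$ and
$$\int_{t_0}^\infty\Lambda(h)\e^\beta\,dt=\int_{t_0}^\infty\Phi'(\e)\e'\e^\beta\,dt=\beta^\beta\e(t_0).$$
\end{proof}

Taking $\de=0$ and $a$ large, we see that $u+h-V_h$ is bounded. The key step is to show that it becomes flat.

\begin{prop}\label{contraction}
Let $h'=\Lambda(h)$ and $w=u+h-V_h$. There is $C$ such that, for every large integer $n$,
\begin{equation}\label{flatten}
|w(x,t)-w(x_0,n)|\le C\Big(\frac{\e(t)}{d(x)+\e(t)}\Big)^\beta\quad\hbox{on }\Ob\times[n,n+1].
\end{equation}
\end{prop}

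\begin{proof}[Proof of Proposition \ref{contraction}]
1. Let $|w|\le M$ and $G=2M+C_0$. We set
$$w^\pm=u+h-V_{h\pm G},\qquad W^\pm=W_{h\pm G}.$$
Then $w^\pm=w$ at $x_0$, $w^\pm=w\mp G$ on $\dO$, and $|w^\pm-w|\le C(\e/s)^\beta$ by \eqref{dh}. For $n\ge n_0$ let $\de_n=\frac14(\e(n)/\e(n_0))^\beta$. If $n_0$ is large, then $\e(n)^\beta/\de_n$ and $1-\de_{n+1}/\de_n$ are as small as we wish, uniformly in $n\ge n_0$.

We claim that, if first $B$ and then $n_0$ are chosen large, there are numbers $a_n^\pm$ with $a_n^+-a_n^-=B\de_n$ such that
\begin{equation}\label{induction}
w^+\le a_n^++\de_nW^+,\qquad w^-\ge a_n^--\de_nW^-\qquad\hbox{on }\Ob\times\{n\}.
\end{equation}
Since $w^\pm$ are bounded, this holds for $n=n_0$ with $a_{n_0}^\pm=\pm B/8$. Assume that it holds for some $n$. The constants in Steps 2 and 3 do not depend on $B$, $n_0$ or $n$.

2. Evaluating \eqref{induction} at $x_0$, we get $a_n^+\ge-M-C_0$ and $a_n^-\le M+C_0$. By the choice of $G$, it follows that $w^+\le a_n^+$ and $w^-\ge a_n^-$ on the lateral boundary. On $[n,n+1]$, Lemma \ref{barrier} (i) applies with $k=h\pm G$ and $\eta=\de_ne^{-2(t-n)}$. Moreover $|\Lambda(h\pm G)-\Lambda(h)|\le\de_n$ by \eqref{dh}. With $K_1=K+1$, the comparison principle gives
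\begin{equation}\label{step}
w^+\le a_n^++K_1\de_n+\eta W^+,\qquad w^-\ge a_n^--K_1\de_n-\eta W^-
\end{equation}
on $\Ob\times[n,n+1]$. Note that $\eta(n+1)\le\de_n/4$.

3. Fix connected open sets $x_0\in\Omega'\Subset\Omega''\Subset\Omega$ such that $W^\pm\ge12K_1$ outside $\Omega'$ for large times. By \eqref{step}, there is $C_1$ such that
$$z_1=a_n^++C_1\de_n-w\qquad\hbox{and}\qquad z_2=w-a_n^-+C_1\de_n$$
are nonnegative in $\Omega''\times[n,n+1]$. In this cylinder
$$w_t-\Delta w+b\cdot Dw=-\Lambda(h)\partial_hV_h=O(\de_n).$$
The drift $b$ is bounded independently of $n$, by the interior gradient estimate for the locally bounded function $u+h$. As $z_1+z_2\ge B\de_n$, one of the two functions is at least $B\de_n/2$ at $(x_0,n+\frac12)$. The two cases are symmetric, so suppose that it is $z_1$. The parabolic Harnack inequality yields $z_1\ge(C^{-1}B-C)\de_n$ on $\Omega'\times\{n+1\}$. We fix $B$ so large that this implies
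$$w^+\le a_n^+-2K_1\de_n\quad\hbox{on }\Omega'\times\{n+1\}.$$

4. Outside $\Omega'$ we have $3K_1\le W^+/4$. Together with \eqref{step}, this gives, on all of $\Ob\times\{n+1\}$,
$$w^+\le a_n^+-2K_1\de_n+\tfrac12\de_nW^+,\qquad w^-\ge a_n^--K_1\de_n-\tfrac12\de_nW^- .$$
The two new constants differ by $(B-K_1)\de_n$. For $n_0$ large we have $(B-K_1)\de_n\le B\de_{n+1}$ and $\de_n/2\le\de_{n+1}$. Hence \eqref{induction} holds for $n+1$, and the claim is proved.

Finally, \eqref{step} shows that $|w-a_n^-|\le C\de_ns^{-\al}+C(\e/s)^\beta\le C(\e/s)^\beta$ on $\Ob\times[n,n+1]$. This implies \eqref{flatten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Take $\bar g=0$. By \eqref{flatten}, $u(x,t)-u(x_0,t)=V_h(x)+O(\e^\beta)$ locally uniformly. Since $\beta>1$, (iii) follows from \eqref{order1}. If $c>0$, then $h(t)\sim ct$, so that $\sum_{j\ge n}\e(j)^\beta\le C\e(n)$. Using \eqref{flatten} at $x_0$, we obtain $w(x_0,t)=C_\infty+O(\e(t))$, and (i) follows.

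2. Suppose that $g\in C^2(\Ob)$. Take $\bar g=g$, let $h_g'=\Lambda_g(h_g)$, and let $w$ and $\e$ refer to $h_g$. For $n$ large, let $\tilde h$ solve the same equation with $\tilde h(n)=h_g(n)-w(x_0,n)$. By \eqref{flatten} and \eqref{dh}, at time $n$ we have
$$|u+\tilde h-V_{\tilde h}|\le C(\e/s)^\beta\le C\e(n)^\al\,W_{\tilde h}.$$
Lemma \ref{barrier} (ii), with $a=0$, gives
\begin{equation}\label{close}
\limsup_{t\to\infty}\|u+\tilde h-V_{\tilde h}\|_{C(\Ob)}\le C\big(\e(n)^\al+\e(n)\big).
\end{equation}
Since $n$ is arbitrary, this proves \eqref{global}.

3. Suppose in addition that $c=0$. The functions $\tilde h$ and $h_g$ are time translates of each other and $h_g'\to0$, so $\tilde h-h_g\to0$. Then \eqref{close} shows that $u+h_g\to\vfi$. Let $I=\int g\,d\omega$ and $\de>0$. By \eqref{dL},
$$\Lambda_0(k+I+\de)\le\Lambda_g(k)\le\Lambda_0(k+I-\de)\quad\hbox{for $k$ large.}$$
Thus $h_g+I+\de$ is eventually a supersolution of \eqref{ode}, and $h_g+I-\de$ a subsolution. So there is $T$ such that $h(t-T)-\de\le h_g(t)+I\le h(t+T)+\de$ for $t$ large. As $h'\to0$, we get $h-h_g\to I$, which is (ii).

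4. For continuous data, we approximate $u_0$ uniformly by functions in $C^2(\Ob)$ and use them as initial and boundary data. Since $u$ and $U_\la^g$ are nonexpansive functions of the data, (ii) and \eqref{global} pass to the limit.
\end{proof}

\subsection{The Exact Size of $u(x,t)+ct$}

\begin{theor}\label{rate}
Under the assumptions of Theorem \ref{main}, let $E$ be given by \eqref{defE}, with $\kappa$ as in \eqref{psi}. The following hold as $t\to+\infty$, locally uniformly in $\Omega$.
\begin{itemize}
\item[(i)] If $c=0$, or if $c>0$ and $m\le\frac32$, then $u(x,t)+ct\sim-E(t)\to-\infty$.
\item[(ii)] If $c>0$ and $m>\frac32$, then $u(x,t)+ct-\vfi(x)-C\sim-E(t)\to0^+$ for some constant $C$.
\end{itemize}
\end{theor}

\begin{proof}[Proof of Theorem \ref{rate}]
We set
\begin{equation}\label{e0}
\e_0(t)=\Big(\frac{C^*}{ct}\Big)^{1/\al}\ \hbox{ if }c>0,\qquad\e_0(t)=\Big(\frac{\beta^\al}{\kappa t}\Big)^{1/\beta}\ \hbox{ if }c=0 .
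\end{equation}
If $c>0$, then $h\sim ct$ and $\e\sim\e_0$, and \eqref{order1} gives $h'-c\sim\kappa\e_0=E'$. When $m\le\frac32$, we deduce that $h-ct\sim E$. When $m>\frac32$, $h-ct$ has a finite limit $l$, and $h-ct-l\sim E$, while $\e=o(|E|)$. If $c=0$, equation \eqref{ode} reads
\begin{equation}\label{ode0}
(\e^{-\beta})'=\beta^{-\al}\,\Lambda_0(h)/\e ,
\end{equation}
whose right-hand side tends to $\beta^{-\al}\kappa$. Hence $\e\sim\e_0$ and $h\sim\Phi(\e_0)=E$. In each case we conclude by Theorem \ref{main}.
\end{proof}

\subsection{The Case $m=2$}\label{quad}

Here the classical Hopf--Cole transform applies. The principal Dirichlet eigenvalue of $-\Delta+f$ is $-c$. If $\phi_1>0$ is the associated eigenfunction with $\|\phi_1\|_{L^2}=1$, then $-\log\phi_1$ solves \eqref{erg}. Let $J=\int_\dO e^{-g}|D\phi_1|\,dS$.

\begin{prop}\label{hopf}
Let $m=2$. Locally uniformly in $\Omega$,
$$
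\begin{array}{ll}
u+ct\to-\log\phi_1-\log\big(\int_\Omega e^{-u_0}\phi_1\,dx+J/c\big)&\hbox{if }c>0,\\[1mm]
u+\log t\to-\log\phi_1-\log J&\hbox{if }c=0.
\end{array}
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{hopf}]
Let $G$ be the harmonic extension of $e^{-g}$. The function $y=e^{-u}-G$ vanishes on $\dO$ and solves $y_t-\Delta y+fy=-fG$. Hence $I(t)=\int e^{-u}\phi_1$ satisfies $I'=cI-\int G\Delta\phi_1=cI+J$. By the spectral gap, the component of $y$ orthogonal to $\phi_1$ is $o(I(t))$ in $L^2$. So $e^{-u}/I(t)\to\phi_1$ in $L^2$, and locally uniformly by interior estimates.
\end{proof}

\section{Explicit Corrections: the Exponents $\sqrt2$ and $(1+\sqrt5)/2$}\label{expl}

We now ask when $h(t)$ can be replaced by $ct+E(t)$. The obstruction is the term $\sigma\e^m$ in Proposition \ref{second}, which comes from the lack of smoothness of $|\xi|^m$ at $\xi=0$. Recall that $\e_0$ is given by \eqref{e0} and that $m_*=\frac{1+\sqrt5}2$.

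\begin{theor}\label{thresholds}
Under the assumptions of Theorem \ref{main}, the following hold as $t\to+\infty$, locally uniformly in $\Omega$.
\begin{itemize}
\item[(a)] Let $c>0$. If $m>\sqrt2$, then $u+ct+E(t)$ converges to a solution of \eqref{erg}. If $m\le\sqrt2$, then
$$u+ct+E(t)=-(\sigma+o(1))\int_1^t\e_0(r)^m\,dr ,$$
and the integral tends to $+\infty$.
\item[(b)] Let $c=0$. If $m\ge m_*$, then
$$u+E(t)\to\vfi+\int_\dO(g-v_0)\,d\omega-\mathbf 1_{\{m=m_*\}}\frac{\beta^\beta\sigma}\kappa .$$
If $m<m_*$, then
$$u+E(t)=-\Big(\frac{\beta^\beta\sigma}{\kappa(\beta+1-m)}+o(1)\Big)\e_0(t)^{m-\beta},$$
and $\e_0(t)^{m-\beta}\to+\infty$.
\end{itemize}
In particular, if $c>0$ and $m\le\sqrt2$, or if $c=0$ and $m<m_*$, then $u+ct+E(t)\to-\infty$ for the smooth source of Example \ref{flat}, in every domain.
\end{theor}

\begin{proof}[Proof of Theorem \ref{thresholds}]
By Theorem \ref{main}, it is enough to study $h-ct-E$.

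(a) We know that $h-ct=O(1+|E|)$, hence $\e-\e_0=O(\e_0/t+\e_0^2\log t)$. Since $p<2$, Proposition \ref{second} gives
$$(h-ct-E)'=(\hat\kappa+o(1))\e_0^p+O(\e_0/t).$$
The last term is integrable at infinity. The function $\e_0^p$ is integrable if and only if $p>\al$, that is $m>\al$, that is $m^2>2$. If $m\le\sqrt2$, then $p=m$ and $\hat\kappa=\sigma$. This proves (a).

(b) By \eqref{ode0} and Proposition \ref{second}, $(\e^{-\beta})'=\beta^{-\al}\big(\kappa+(\hat\kappa+o(1))\e_0^{p-1}\big)$. As $p-1<\beta$, integration gives
$$\e^{-\beta}=\e_0^{-\beta}\Big[1+\Big(\frac{\beta\hat\kappa}{\kappa(\beta+1-p)}+o(1)\Big)\e_0^{p-1}\Big].$$
Therefore
$$h-E=\Phi(\e)-\Phi(\e_0)=\Big(\frac{\beta^\beta\hat\kappa}{\kappa(\beta+1-p)}+o(1)\Big)\e_0^{p-\beta}.$$
It remains to insert the values of $p$ and $\hat\kappa$.
\end{proof}

When the critical points of $\vfi$ are nondegenerate, the expansion can be continued to the end.

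\begin{theor}\label{complete}
Let $1<m<2$ and $c\ge0$, and let $\Omega$, $f$ and $\vfi$ be as in Proposition \ref{all}. Set $\nu=\al$ if $c>0$ and $\nu=\beta$ if $c=0$. There are constants $A_k$ and $A_*$, independent of $u_0$ and $g$, with $A_*=0$ unless $\al$ is an integer, such that
\begin{equation}\label{expansion}
u(x,t)+\sum_{0\le k<\al}A_k\,t^{(\al-k)/\nu}+A_*\log t
\end{equation}
converges locally uniformly to a solution of \eqref{erg}.
\end{theor}

\begin{proof}[Proof of Theorem \ref{complete}]
We insert Proposition \ref{all}, where $\kappa_1=\kappa>0$, into $dt/d\e=\Phi'(\e)/\Lambda_0$ and integrate. In both cases we find
$$t=\e^{-\nu}\big[P(\e)+\e^\al(l_1\log\e+l_2+o(1))\big],$$
where $P$ is a polynomial with $P(0)>0$. Hence $T:=\e^{-\nu}P(\e)$ satisfies
$$T=t\big[1+t^{-\al/\nu}(l_3\log t+l_4+o(1))\big].$$
The $l_i$ are constants, and $l_1=l_3=0$ unless $\al$ is an integer. By the inverse function theorem, $\e$ is an analytic function of $T^{-1/\nu}$ with a simple zero at $0$. Thus $h=\Phi(\e)=T^{\al/\nu}Q(T^{-1/\nu})$, with $Q$ analytic near $0$. Expanding $Q$ and substituting the expression of $T$, we see that $h-\sum_{k<\al}A_kt^{(\al-k)/\nu}-A_*\log t$ converges for suitable constants. We conclude by Theorem \ref{main}.
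\end{proof}

\begin{remark}\rm
In the ranges of convergence of Theorem \ref{thresholds}, the conclusion of Theorem \ref{complete} holds with no smoothness or nondegeneracy assumption. Outside these ranges it fails for Example \ref{flat}. Indeed, Theorem \ref{thresholds} then produces a term of order $t^{(\al-m)/\al}$ if $c>0$ (of order $\log t$ if $m=\al=\sqrt2$), and of order $t^{(\al-m+1)/\beta}$ if $c=0$. None of these appears in \eqref{expansion}.
\end{remark}

\section{Appendix}

We prove here Lemmas \ref{family} and \ref{holder} and Propositions \ref{second} and \ref{all}.

\medskip
\begin{proof}[Proof of Lemma \ref{family}]
1. We first recall why a bound on $|\F[v]|$ in $B(0,2R)$ gives a bound on $|Dv(0)|$, using the doubling argument of \cite{PQS}. If this were false, there would be functions $v_k$, with $\F[v_k]$ uniformly bounded, such that the maximum of $(R-|x|)|Dv_k|^{m-1}$ over $\overline B(0,R)$ tends to infinity. Let it be attained at $y_k$, and set
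$$r_k=|Dv_k(y_k)|^{1-m},\qquad w_k(y)=r_k^\al\big(v_k(y_k+r_ky)-v_k(y_k)\big).$$
Then $|Dw_k(0)|=1$, $|Dw_k|\le2^\beta$ on balls whose radii tend to infinity, and $\F[w_k]\to0$. A subsequence converges in $C^1_{loc}$ to a nonconstant classical solution of $\F[w]=0$ in $\R^N$. By a theorem of Lions \cite{Lions}, there is no such solution.

2. By the implicit function theorem, $\la\mapsto U_\la\in W^{2,q}(\Omega)$, $q>N$, is $C^1$ on $(c,\infty)$. The maximum principle gives $\partial_\la U_\la>0$ in $\Omega$. Suppose that $U_\la(x_0)$ stays bounded as $\la\downarrow c$. By Step 1, $U_\la$ then decreases to a solution $U$ of $\F[U]=f+c$ which is bounded above. So $U-\vfi$ is nonconstant and has an interior maximum, against the strong maximum principle. Hence $U_\la(x_0)\to-\infty$, and $\Lambda_g$ and $V_h$ are well defined and $C^1$. As $V_h(x_0)=0$, Step 1 also shows that $V_h$ is locally bounded, uniformly in $h$.

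3. Let $\ga=\al-\theta$. Since $\F[\Phi(s)]=O(s^{-\beta})$ and $\ga+2>\beta$, \eqref{power} gives
$$\F[\Phi(s)\pm s^{-\ga}]=\pm\big(\ga(\beta-\ga)+o(1)\big)s^{-\ga-2}\quad\hbox{as }s\to0 .$$
Moreover $V_h-\Phi(s)=g$ on $\dO$. Comparison in a fixed thin strip yields $|V_h-\Phi(s)|\le s^{-\ga}+C$, which is the first half of \eqref{layer}.

4. Let $x\in\Omega$ with $r=s(x)$ small. On $\{|y|<\frac12,\ x+ry\in\Omega\}$, consider $\hat V(y)=r^\al V_h(x+ry)$ and $\hat\Phi(y)=r^\al\Phi(s(x+ry))$. Both are bounded, and $\F[\hat V]$ and $\F[\hat\Phi]$ are $O(r)$. On the rescaled part of $\dO$, $\hat\Phi$ is constant and $\hat V-\hat\Phi$ coincides with a function of $C^2$ norm $O(r^\al)$. Hence $D\hat V$ is bounded for $|y|<\frac14$. There, $\hat V-\hat\Phi=O(r^\theta)$ solves a linear equation with bounded drift and right-hand side $O(r)$. The $W^{2,q}$ estimates give $|D(\hat V-\hat\Phi)(0)|\le Cr^\theta$, which completes \eqref{layer}. Finally, every $C^1_{loc}$ limit point of $V_h$ solves \eqref{erg} and vanishes at $x_0$, so it equals $\vfi$.
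\end{proof}

\begin{proof}[Proof of Lemma \ref{holder}]
We work in a thin strip along $\dO$. As in the proof of Lemma \ref{linear} (i), the maximum principle holds there for functions which are $O(d^{-\al})$, with no condition on $\dO$. By \eqref{power}, $Ld^\eta\le-C^{-1}d^{\eta-2}$. So $\pm z+Kd^\eta$ are subsolutions for $K$ large, and $z$ is bounded.

Let $y\in\dO$, let $r$ be small, and let $O_r$ be the oscillation of $z$ in $\Omega\cap B(y,r)$. In the strip, $Ld\le-\beta/d$ and $|b|\le(\beta+2)/d$. Hence, with $\tau=\beta/(4N+4\beta+8)$, the function
$$Q(x)=\frac12-\frac{|x-y|^2}{r^2}+\frac{d(x)}{2\tau r}$$
satisfies $LQ\le0$ in $D=B(y,r)\cap\{0<d<\tau r\}$. Moreover $Q\le1$ in $D$, $Q\le0$ on $\partial D\cap\partial B(y,r)$, and $Q\ge\frac14$ in $\Omega\cap B(y,\tau r)$.

One of the functions $\sup z-z$ and $z-\inf z$, with the extrema taken over $\Omega\cap B(y,2r)$, is at least $O_{2r}/2$ at $y+\tau rDd(y)$. Call it $\tilde z$. Harnack's inequality at scale $r$ gives $\tilde z\ge c_1O_{2r}-Cr^\eta$ on $\overline B(y,r)\cap\{d=\tau r\}$, with $c_1\in(0,1)$ independent of $y$ and $r$. By comparison, $\tilde z\ge c_1O_{2r}Q+K(d^\eta-r^\eta)$ in $D$ for $K$ large. Therefore
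$$O_{\tau r}\le(1-c_1/4)\,O_{2r}+Kr^\eta .$$
Iterating, we get $O_r\le Cr^{\eta'}$ for some $\eta'\in(0,\eta)$. Interior estimates at scale $d$ give the bound on $Dz$, and the equation gives the bound on $\Delta z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
1. There is $\theta\in(p-1,1)$ such that $Dv_0=O(d^{\theta-\beta})$. If $m<\beta$, this follows from \eqref{layer}, because $m-1<\min(1,\al)$; in this case we take $\theta<\al$. If $m\ge\beta$, it follows from Lemma \ref{holder}, because $p-1=\al$. So $L_\infty$ is admissible with this exponent. By Lemma \ref{linear} (ii) and interior estimates, $v_1:=\psi-\Phi'(d)$ satisfies
$$|v_1|+d|Dv_1|\le Cd^{\theta-\beta}.$$
Fix $\theta'\in(p-1,\theta)$. We work in $D=\{d>\e^{1+\tau}\}$, where $s/d\le Cs^{-\tau}$. The number $\tau>0$ is taken so small that replacing $d$ by $s$ in the estimates below costs less than a factor $s^{\theta'-\theta}$.

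2. For $0\le e\le\e$, set
$$Z_e=\Phi(d+e)+v_0+ev_1,\qquad R(e)=\F[Z_e]-f-c-\kappa e .$$
By \eqref{erg} and \eqref{psi}, $R(0)=R'(0)=0$. In $D$ we have
$$DZ_e=\Phi'(d+e)\big(Dd+O(s^{\theta-C\tau})\big),\qquad\partial_eDZ_e=\Phi''(d+e)\big(Dd+O(s^{\theta-C\tau})\big).$$
In particular $DZ_e\ne0$ in $D\cap\{d<\de\}$ for a fixed small $\de$, and there
$$R''(e)=-\Delta[\Phi''(d+e)]+\Phi'''(d+e)\,DH(DZ_e)\cdot Dd+D^2H(DZ_e)[\partial_eDZ_e,\partial_eDZ_e].$$
The principal parts of these terms, of size $(d+e)^{-\beta-3}$, add up to $(-\Phi''+|\Phi'|^m)''=0$. Hence $R''(e)=O(s^{\theta'-\beta-3})$. With $\ga=\beta-(\theta'+1-p)\in(0,\beta)$, we obtain
$$|R(\e)|\le C\e^2s^{\theta'-\beta-3}\le C\e^ps^{-\ga-2}\quad\hbox{in }D\cap\{d<\de\}.$$
On compact subsets of $\Omega$,
$$R(\e)=H(D\vfi+\e D\psi)-H(D\vfi)-\e DH(D\vfi)\cdot D\psi+O(\e^2).$$
This is $O(\e^m)$, because $DH$ is H\"older continuous with exponent $m-1$, and it is $O(\e^2)$ at each point where $D\vfi\ne0$. Thus $|R(\e)|\le C\e^ps^{-\ga-2}$ in all of $D$, and
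\begin{equation}\label{Rlim}
\e^{-p}R(\e)\to\mathbf 1_{\{m\le\beta\}}\mathbf 1_{\{D\vfi=0\}}|D\psi|^m\quad\hbox{a.e. in }\Omega.
\end{equation}
The linearization $L$ between $Z_\e$ and $V_h=V_h^0$ is admissible in $D$. The function $\zeta=Z_\e-V_h=v_0+\e v_1-(V_h-\Phi(s))$ satisfies
$$L\zeta=R(\e)-(\Lambda_0(h)-c-\kappa\e),\qquad\zeta(x_0)=O(\e^2).$$

3. Suppose that $m<\beta$. By \eqref{layer}, $|\zeta|\le C\e^{\theta'-\al}\le C\e^ps^{-\ga}$ on $\partial D$. We apply Lemma \ref{linear} (iii) to $\e^{-p}\zeta$, and \eqref{Rlim} gives the result.

4. Suppose that $m\ge\beta$. The function $V_h-\Phi(s)$ vanishes on $\dO$. By \eqref{layer} with the exponent $\al-\tau/2$, its gradient is $O(\e^{-1-\tau/2})$. So it is $O(\e^{\tau/2})$ on $\partial D$, where also $\e v_1=O(\e^{\theta'-\al})$ and $s=\e(1+\e^\tau)$. Consequently, after increasing $\ga<\beta$,
$$z:=\e^{-\beta}\zeta-v_0s^{-\beta}=O(s^{-\ga})\quad\hbox{on }\partial D.$$
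Since $v_0\in\mathcal A$ and $\tau$ is small, we may also assume that $L(v_0s^{-\beta})=O(s^{-\ga-2})$ in $D$. Lemma \ref{linear} (iii), applied to $z$, gives
$$\e^{-\beta}(\Lambda_0(h)-c-\kappa\e)\to\mathbf 1_{\{m=\beta\}}\sigma-\big\langle L_\infty(v_0d^{-\beta})\big\rangle .$$
By \eqref{omega}, this limit is $\hat\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
We extend $f$ smoothly, and we extend $d$ as the signed distance. Let $y=y(x)$ be the projection onto $\dO$. For $a$ small in a finite-dimensional space $\mathcal E\subset C^\infty(\dO)$, let $\Omega_a$ be the domain described near $\dO$ by $\rho:=d+a(y)>0$. Let $(c(a),\vfi^a)$ be its ergodic pair, with $\vfi^a(x_0)=0$. We show that $c(a)$ is smooth, and then choose $a$ so that $\vfi^a$ is close to $h$ on $\dO$.

1. By \eqref{layer} and nondegeneracy, $\vfi$ has finitely many critical points $x_1,\dots,x_J$. Let $\chi_0,\chi_1,\dots,\chi_J$ be cut-off functions with small disjoint supports, equal to $1$ near $\dO,x_1,\dots,x_J$ respectively. For $\tau=(\tau_j)\in(\R^N)^J$ small,
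$$\Psi(x)=x-\chi_0(x)a(y)Dd(x)+\sum_{j\ge1}\chi_j(x)\tau_j$$
is a diffeomorphism from $\Omega$ onto $\Omega_a$. Fix $0<\mu<m-1$, and let $X^k_\ga$ be the space with norm
$$\sup_{x\in\Omega}\ r_x^\ga\,\|z(x+r_x\,\cdot)\|_{C^{k,\mu}(B(0,1))},\qquad r_x=\tfrac12{\rm dist}(x,\dO).$$
Interior estimates give $\vfi\in X^2_\al\cap C^{3,\mu}_{loc}(\Omega)$. Let $X$ be $X^2_\al$ modulo constants, and let $X'=\{z\in X:Dz(x_j)=0\hbox{ for }1\le j\le J\}$. We claim that
$$\mathcal G(a,\tau,z,\la)=\big(\F[(\vfi+z)\circ\Psi^{-1}]-f\big)\circ\Psi-\la$$
is $C^\infty$ from a neighborhood of $(0,0,0,c)$ in $\mathcal E\times(\R^N)^J\times X'\times\R$ into $X^0_{\al+2}$.

Only the term $H(P)$, with $P=(D\Psi)^{-T}D(\vfi+z)$, needs an argument. Away from the $x_j$, the vector $d^\beta P$ stays in a compact subset of $\R^N\setminus\{0\}$, where $H$ is smooth, and $H(P)=d^{-\al-2}H(d^\beta P)$. Near $x_j$ we have $P=M(x)(x-x_j)$, where
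$$M(x)=\int_0^1D^2(\vfi+z)(x_j+r(x-x_j))\,dr$$
is invertible, of class $C^{0,\mu}$, and affine in $z$. All the derivatives of $|M\xi|^m$ with respect to $M$ are locally Lipschitz in $(M,\xi)\in GL_N\times\R^N$, since they are smooth for $\xi\ne0$ and homogeneous of degree $m>1$ in $\xi$. The claim follows.

The derivative of $\mathcal G$ in $(\tau,z,\la)$ at $(0,0,0,c)$ is
$$(\tau,z,\la)\mapsto L_\infty\tilde z-\la,\qquad\tilde z=z-\sum_{j\ge1}\chi_j\,\tau_j\cdot D\vfi .$$
Since $D\tilde z(x_j)=-D^2\vfi(x_j)\tau_j$, the map $(\tau,z)\mapsto\tilde z$ is an isomorphism onto $X$. By Lemma \ref{linear} (ii) and Schauder estimates, $(\tilde z,\la)\mapsto L_\infty\tilde z-\la$ is an isomorphism onto $X^0_{\al+2}$. The implicit function theorem gives a solution $(\tau,z,\la)$ of $\mathcal G=0$ which is smooth in $a$. As $z$ is small in $X$, $\vfi+z$ blows up at $\dO$, so $\la=c(a)$ by Theorem \ref{known}. Hence $c(a)$ is $C^\infty$, and $\vfi^a\to\vfi$ locally uniformly as $a\to0$.

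2. As in \cite{LP2}, we look for the singular part of $\vfi^a$ in the form
$$S^a=\sum_{0\le k<\al}S_k^a(y)\rho^{k-\al}+S_*^a(y)\log\rho,$$
where $S_*^a=0$ unless $\al$ is an integer. Let $n(y)$ be the value of $|D\rho|$ at $\rho=0$, and take $S_0^a=C^*n^\al$. Up to an error $O(\rho^\beta|\log\rho|)$, $\rho^{\beta+1}\F[S^a]$ is a smooth function of $(y,\rho)$ which vanishes at $\rho=0$. For $1\le k<\al$, its Taylor coefficient of order $k$ is $(\al-k)(k+1)n^2S_k^a$ plus terms involving only the previous $S_j^a$. If $\al$ is an integer, the coefficient of order $\al$ is $-\beta n^2S_*^a$ plus such terms. We cancel these coefficients one after the other. The resulting $S_k^a$ and $S_*^a$ are smooth functions of $y$ and of finitely many derivatives of $a$ at $y$, and $\F[S^a]=O(\rho^{\eta-2})$ for some $\eta\in(0,1)$.

Near $\partial\Omega_a$, the linearization between $\vfi^a$ and $S^a$ is admissible, so Lemma \ref{holder} applies to $z^a=\vfi^a-S^a$. The $\Omega_a$ are small smooth deformations of $\Omega$, so the constants in the proofs of Lemmas \ref{family} and \ref{holder} do not depend on $a$. The $z^a$ are therefore uniformly H\"older continuous up to $\partial\Omega_a$. By Step 1, $z^a\to z^0$ uniformly on $\dO$ as $a\to0$ with $a>0$.

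3. We write $a=\e B$, with $B$ close to $1$. On $\dO$ we have $\rho=a$, so that
$$S^a=\e^{-\al}\Sigma+S_*^a\log(\e B),\qquad\Sigma=\sum_{0\le k<\al}S_k^{\e B}\e^kB^{k-\al}.$$
Here $\Sigma$ is a smooth function of $\e$, $y$, $B$ and derivatives of $B$, and it equals $C^*B^{-\al}$ when $\e=0$. If $B=1+\sum_{1\le k\le\al}B_k\e^k$, its Taylor coefficient of order $k$ in $\e$ is $-\beta^\beta B_k$ plus terms involving only $B_1,\dots,B_{k-1}$. So we can choose $B_k\in C^\infty(\dO)$ such that $\Sigma=C^*+o(\e^\al)$.

Given $\de>0$, pick $\zeta\in C^\infty(\dO)$ with $|\zeta-z^0|\le\de$, and add $\beta^{-\beta}\e^\al(S_*^0\log\e+\zeta)$ to $B$. This changes $\e^{-\al}\Sigma$ by $-S_*^0\log\e-\zeta+o(1)$. The resulting $a=a_\e$ stays in a fixed finite-dimensional space, and
$$\vfi^{a_\e}=h+z^0-\zeta+o(1)\quad\hbox{on }\dO.$$
Thus, for $\e$ small, $\vfi^{a_\e}-h$ solves \eqref{S} with $\la=c(a_\e)$ and with boundary values bounded by $2\de$, and it equals $-h$ at $x_0$. By comparison, $\Lambda_0(h+2\de)\le c(a_\e)\le\Lambda_0(h-2\de)$. Then \eqref{dh} gives
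$$|\Lambda_0(h)-c(a_\e)|\le C\de\,\e^\beta,$$
with $C$ independent of $\de$. By Step 1 and Taylor's formula, $c(a_\e)$ has an expansion of the announced form, in which only the coefficient of $\e^\beta$ depends on $\zeta$. Hence the upper and lower limits of
$$\e^{-\beta}\Big(\Lambda_0(h)-c-\sum_{1\le k<\beta}\kappa_k\e^k-\kappa'\e^\beta\log\e\Big)$$
are finite and differ by at most $2C\de$. Letting $\de\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCR} M. Bardi, A. Cesaroni, L. Rossi, Nonexistence of nonconstant solutions of some degenerate Bellman equations and applications to stochastic control, ESAIM Control Optim. Calc. Var. 22 (2016), 842--861.
\bibitem{BDL} G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations, J. Math. Pures Appl. 83 (2004), 53--75.
\bibitem{BPT} G. Barles, A. Porretta, T. Tabet Tchamba, On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton-Jacobi equations, J. Math. Pures Appl. 94 (2010), 497--519; arXiv:0912.3506.
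\bibitem{BKT} F. Bozorgnia, D. Kwon, S. N. T. Tu, The regularity with respect to domains of the additive eigenvalues of superquadratic Hamilton-Jacobi equation, arXiv:2210.05544.
\bibitem{DGLV} J. W. Dold, V. A. Galaktionov, A. A. Lacey, J. L. V\'azquez, Rate of approach to a singular steady state in quasilinear reaction-diffusion equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998), 663--687.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HM} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.
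\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, Math. Ann. 283 (1989), 583--630.
\bibitem{LP1} T. Leonori, A. Porretta, The boundary behavior of blow-up solutions related to a stochastic control problem with state constraint, SIAM J. Math. Anal. 39 (2007), 1295--1327.
\bibitem{LP2} T. Leonori, A. Porretta, Gradient bounds for elliptic problems singular at the boundary, Arch. Ration. Mech. Anal. 202 (2011), 663--705.
\bibitem{Lions} P.-L. Lions, Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre, J. Analyse Math. 45 (1985), 234--254.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\bibitem{PR} A. Porretta, M. Ricciardi, Ergodic problems for second-order mean field games with state constraints, arXiv:2310.02652.
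\bibitem{PV} A. Porretta, L. V\'eron, Asymptotic behaviour of the gradient of large solutions to some nonlinear elliptic equations, Adv. Nonlinear Stud. 6 (2006), 351--378.
\bibitem{SV} Ph. Souplet, J. L. V\'azquez, Stabilization towards a singular steady state with gradient blow-up for a diffusion-convection problem, Discrete Contin. Dyn. Syst. 14 (2006), 221--234.
\bibitem{SZ} Ph. Souplet, Q. S. Zhang, Global solutions of inhomogeneous Hamilton-Jacobi equations, J. Anal. Math. 99 (2006), 355--396.
\bibitem{TTT} T. Tabet Tchamba, Large time behavior of solutions of viscous Hamilton-Jacobi equations with superquadratic Hamiltonian, Asymptot. Anal. 66 (2010), 161--186.
\end{thebibliography}

\end{document}
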